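\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rd}{\mathcal{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\Tr}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Stab}{Stab}

\title{Wing fixators and open subgroups\\ for right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of De Medts and Silva: in the group of type-preserving automorphisms of a thick irreducible semi-regular locally finite right-angled building of rank at least $2$, each proper open subgroup has finite index in the stabilizer of a proper residue.

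The residue is read off from the wing fixators contained in the subgroup. The proof needs no apartments, hyperbolic elements or parabolic closures, and it does not use the simplicity of the automorphism group.
\end{abstract}

\section{Introduction}

A building is right-angled if any two distinct standard generators of its Weyl group either commute or generate an infinite dihedral group. Trees without leaves are the basic examples. Just as a vertex divides a tree into branches, a panel divides a right-angled building into convex pieces, called wings.

Fr\'ed\'eric Haglund and Fr\'ed\'eric Paulin showed that a right-angled building is determined by its type and its panel sizes, provided that these sizes depend only on the type of the panel \cite{HP03}. Pierre-Emmanuel Caprace developed the theory of wings and proved that, in the thick irreducible non-spherical case, the group $\Aut(\Delta)$ of type-preserving automorphisms of such a building $\Delta$ is simple \cite{Cap14}. When $\Delta$ is locally finite, this group is locally compact, and one can ask for its open subgroups. That question was studied for groups acting on trees by Caprace and Tom De Medts \cite{CDM11}, and was answered for complete Kac--Moody groups over finite fields by Caprace and Timoth\'ee Marquis \cite{CM13}. It also appears in recent work of Caprace and Andreas Thom on the Howe--Moore property \cite[Corollary~G]{CT26}.

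\medskip

Our goal is a short proof of the answer for right-angled buildings, which is due to De Medts and Ana C.~Silva \cite{DMS19}. The proof is completed in Theorem~\ref{th:main} below.

\begin{mainthm}[De Medts--Silva]
Suppose that the right-angled building $\Delta$ is thick, irreducible, semi-regular, locally finite and of rank at least $2$. If $H \neq \Aut(\Delta)$ is an open subgroup of $\Aut(\Delta)$, then there is a residue $\Rd \neq \Delta$ such that $H$ is a finite index subgroup of $\Stab_{\Aut(\Delta)}(\Rd)$.
\end{mainthm}

The proof in \cite{DMS19}, which is the only earlier one that we know, first determines the chambers fixed by the fixator of a ball, using the combinatorics of reduced words. It then constructs analogues of root groups and carries over a long sequence of lemmas from \cite{CM13}. These rest in turn on a study of parabolic closures and hyperbolic elements in Coxeter groups.

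We replace all of this by one definition and one extremal choice. Call a panel \emph{full} if $H$ contains the fixators of at least two of its wings, and let $J(c)$ be the set of types of the full panels containing a chamber $c$. If $J$ is maximal among the sets $J(c)$, then the chambers $c$ with $J(c)=J$ form a single residue, of type $J \cup J^\perp$ (Proposition~\ref{pr:residue}). This residue is $H$-invariant by construction, and it is a product of two factors. The group $H$ is transitive in the direction of the first factor, and a count of walls shows that it has bounded orbits on the second.

Besides the basic theory of buildings, we import three things: the description of parallel panels (Proposition~\ref{pr:parallel}), the extension of a permutation of a panel to an automorphism (Proposition~\ref{pr:extend}), and the fixed point theorem for bounded groups (Theorem~\ref{th:fixed}). All three are also used for the original proof. No result of \cite{DMS19} or \cite{CM13} is needed.

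\paragraph*{Outline of the paper.}
Section~\ref{se:RAB} recalls wings and proves two elementary lemmas about them. Section~\ref{se:Aut} introduces full panels, constructs the invariant residue and proves the Main Theorem. Section~\ref{se:infinite} records what the argument gives when panels may be infinite.

\paragraph*{Credits.}
Several ingredients have precedents. That an open subgroup contains the fixator of any half-space containing a translate of a suitable ball is used in \cite{CDM11} for trees, in \cite[Section~3]{CM13} with root groups, and in \cite{DMS19} with wing fixators. The application of the fixed point theorem to a factor of type $J^\perp$ follows \cite[Lemma~2.4]{CM13}. The last step, from cocompactness to finite index, is as in \cite{DMS19}. Lemma~\ref{le:all} is a variant of the successive approximation in \cite[Proposition~6.1]{Cap14}. Our way of counting walls is familiar from quasi-median graphs, where walls and wings are called hyperplanes and sectors; see \cite{Gen17}.

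\section{Right-angled buildings}\label{se:RAB}

\subsection{Preliminaries}

Let $(W,S)$ be a right-angled Coxeter system with $S$ finite, so that the order $m_{st}$ of $st$ is $2$ or $\infty$ for all distinct $s,t \in S$. For $J \subseteq S$ we put
\[ J^\perp := \{ t \in S \setminus J \mid m_{st} = 2 \text{ for all } s \in J \}, \]
and we write $s^\perp$ for $\{s\}^\perp$. The set $J$ is \emph{spherical} if it generates a finite group, that is, if its elements commute pairwise. The system is \emph{irreducible} if $S$ is not the disjoint union of two non-empty sets that commute with each other.

Let $\Delta$ be a building of type $(W,S)$; see \cite{AB08} for the general theory. We identify $\Delta$ and its residues with their sets of chambers. We write $\Rd_{J,c}$ for the $J$-residue and $\Pa_{s,c}$ for the $s$-panel of a chamber $c$, and $\dist$ for the gallery distance. Consecutive chambers of a gallery are assumed to be distinct. A residue $\Rd$ is itself a building, and it is \emph{convex}: it contains all minimal galleries between its chambers. For each chamber $x$ there is a unique chamber $\proj_\Rd(x)$ of $\Rd$ nearest to $x$.

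The building is \emph{thick} if all panels have at least three chambers, \emph{locally finite} if all panels are finite, and \emph{semi-regular} if panels of the same type have the same cardinality.

\begin{defn}
\begin{enumerate}[(i)]
\item The \emph{$s$-wing} of a chamber $c$ is the set
\[ X_s(c) := \{ x \in \Delta \mid \proj_{\Pa_{s,c}}(x) = c \}. \]
\item The \emph{wings of} an $s$-panel $\Pa$ are the sets $X_s(c)$ with $c \in \Pa$. They form a partition of $\Delta$, which we call the \emph{wall} of $\Pa$.
\item A wall \emph{separates} two chambers if they lie in different wings of it. It \emph{cuts} a set of chambers if it separates two of them.
\end{enumerate}
\end{defn}

\begin{prop}[{\cite[Sections 2 and 3]{Cap14}}]\label{pr:parallel}
Let $c$ be a chamber.
\begin{enumerate}[\rm (i)]
\item For $J \subseteq S$, the two projections identify $\Rd_{J \cup J^\perp,c}$ with the direct product of buildings $\Rd_{J,c} \times \Rd_{J^\perp,c}$.
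\item For $s \in S$ and any panel $\Qa$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item the wall of $\Pa_{s,c}$ cuts $\Qa$;
\item $\Qa$ is an $s$-panel contained in $\Rd_{\{s\} \cup s^\perp,c}$;
\item $\Qa$ and $\Pa_{s,c}$ have the same wall.
\end{enumerate}
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is \cite[Lemma~2.2]{Cap14}. Condition (a) makes the two panels parallel by \cite[2.5]{Cap14}, and (b) then follows from \cite[Proposition~2.8]{Cap14}. By \cite[Lemma~3.1(ii)]{Cap14}, we have $X_s(y) = X_s(x)$ whenever $y \in X_s(x) \cap \Rd_{\{s\} \cup s^\perp,x}$. So (b) implies that each wing of $\Qa$ is a wing of $\Pa_{s,c}$, which gives (c). Clearly (c) implies (a).
\end{proof}

\subsection{Two lemmas on walls}

\begin{lem}\label{le:gallery}
The panels crossed by a minimal gallery from $x$ to $y$ have pairwise distinct walls, and these are exactly the walls separating $x$ from $y$. In particular, wings are convex, and a finite set of chambers is cut by only finitely many walls.
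\end{lem}
\begin{proof}
Let $(x_0,\dots,x_n)$ be the gallery, and let $\Pa_i$ be the panel containing $x_{i-1}$ and $x_i$. By minimality, $\proj_{\Pa_i}(x_j)$ equals $x_{i-1}$ for $j<i$ and equals $x_i$ for $j \geq i$. Hence the wall of $\Pa_i$ separates $x$ from $y$, and it separates $x_{j-1}$ from $x_j$ only for $j=i$. Conversely, a wall separating $x$ from $y$ cuts some $\Pa_i$, so it is the wall of $\Pa_i$ by Proposition~\ref{pr:parallel}(ii).
\end{proof}

The next lemma is a form of \cite[Lemma~3.4]{Cap14}.

\begin{lem}\label{le:nested}
If $m_{st} = \infty$, then every $t$-wing containing a chamber $c$ contains a wing of $\Pa_{s,c}$.
\end{lem}
\begin{proof}
Let $c \in Y = X_t(d)$ and put $\Rd := \Rd_{\{t\} \cup t^\perp,d}$. By Proposition~\ref{pr:parallel}(ii), a gallery can leave $Y$ only through a $t$-panel contained in $\Rd$. In particular, $\Pa_{s,c} \subseteq Y$. Since $s \notin \{t\} \cup t^\perp$, the same proposition shows that the wall of $\Pa_{s,c}$ cuts no panel of $\Rd$, so $\Rd$ lies in a single wing of $\Pa_{s,c}$. Any other wing of $\Pa_{s,c}$ is convex, meets $Y$ and avoids $\Rd$. It is therefore contained in $Y$.
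\end{proof}

\section{Open subgroups of the automorphism group}\label{se:Aut}

From now on, $\Delta$ is thick and semi-regular, and $G := \Aut(\Delta)$ is its group of type-preserving automorphisms. We write $\Fix(Y)$ for the \emph{fixator}, or pointwise stabilizer, in $G$ of a set of chambers $Y$. The fixators of finite sets form a basis of identity neighborhoods of $G$. If $\Delta$ is locally finite, then chamber stabilizers are compact.

We will use the following two known results.

\begin{prop}[{\cite[Proposition~4.2]{Cap14}}]\label{pr:extend}
Every permutation $\theta$ of a panel $\Pa$ is induced by an element of $G$ that fixes all chambers $x$ for which $\proj_\Pa(x)$ is fixed by $\theta$.
\end{prop}

\begin{thm}[{\cite{Dav98}; see \cite[Corollary~12.67]{AB08}}]\label{th:fixed}
If a group of type-preserving automorphisms of a building of finite rank has a bounded orbit of chambers, then it stabilizes a residue of spherical type.
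\end{thm}

The latter is the Bruhat--Tits fixed point theorem, applied to Davis's CAT(0) realization of the building.

\subsection{Full panels}

For the rest of this section, we fix an open subgroup $H$ of $G$.

\begin{defn}
\begin{enumerate}[(i)]
\item A wing $X$ is \emph{heavy} if $\Fix(X) \leq H$.
\item A wall is \emph{full} if at least two of its wings are heavy. A panel is \emph{full} if its wall is.
\item For a chamber $c$, we put $J(c) := \{ s \in S \mid \Pa_{s,c} \text{ is full} \}$.
\end{enumerate}
\end{defn}

A wing containing a heavy wing is heavy. Moreover, $H$ permutes the heavy wings, so $J(hc) = J(c)$ for all $h \in H$ and all chambers $c$.

\begin{lem}\label{le:full}
A full panel lies in a single $H$-orbit, and all its wings are heavy.
\end{lem}
\begin{proof}
Let $x \neq y$ be chambers of an $s$-panel $\Pa$ such that $X_s(x)$ and $X_s(y)$ are heavy. By Proposition~\ref{pr:extend}, every permutation of $\Pa$ fixing $x$ is induced by an element of $\Fix(X_s(x)) \leq H$, and likewise for $y$. Since $|\Pa| \geq 3$, the sets $\Pa \setminus \{x\}$ and $\Pa \setminus \{y\}$ intersect, so $\Stab_H(\Pa)$ is transitive on $\Pa$. It is then also transitive on the wings of $\Pa$.
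\end{proof}

Openness of $H$ provides many full walls.

\begin{lem}\label{le:count}
For each chamber $c$ there is a number $N$ such that, for every $h \in H$, all but at most $N$ of the walls separating $c$ from $hc$ are full.
\end{lem}
\begin{proof}
Choose a finite set of chambers $B$ with $c \in B$ and $\Fix(B) \leq H$. Then also $\Fix(hB) = h \Fix(B) h^{-1} \leq H$. If a wall separates $c$ from $hc$ and cuts neither $B$ nor $hB$, then $B$ and $hB$ lie in two different wings of it, and both wings are heavy. The number $n$ of walls cutting $B$ is finite by Lemma~\ref{le:gallery}, and $hB$ is also cut by $n$ walls. So we can take $N = 2n$.
\end{proof}

\begin{lem}\label{le:all}
If every panel is full, then $H = G$.
\end{lem}
\begin{proof}
By Lemma~\ref{le:full}, all wings are heavy and $H$ is transitive on $\Delta$. Choose a non-empty finite set of chambers $B$ with $\Fix(B) \leq H$. After enlarging $B$, we may assume that any two of its chambers are joined by a gallery inside $B$. Given $g \in G$, pick $f \in Hg$ fixing as many chambers of $B$ as possible. By transitivity, it fixes at least one.

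Suppose that $f \notin \Fix(B)$. Then some $s$-panel $\Pa$ contains chambers $x,y \in B$ with $fx = x$ and $fy \neq y$. Thus $f$ stabilizes $\Pa$. Let $u$ be an extension of $f|_\Pa$ as in Proposition~\ref{pr:extend}, so that $u \in \Fix(X_s(x)) \leq H$. If $f$ fixes a chamber $z$, then it fixes $\proj_\Pa(z)$, and hence $u$ fixes $z$. So $u^{-1}f \in Hg$ fixes $y$ as well as every chamber fixed by $f$, contrary to the choice of $f$. Therefore $f \in \Fix(B) \leq H$, and $g \in H$.
\end{proof}

\subsection{The invariant residue}

Choose $J \subseteq S$ maximal under inclusion among the sets $J(c)$, and put
\[ \Tr := \{ x \in \Delta \mid J(x) = J \}. \]
This is a non-empty $H$-invariant set. We allow $J = \emptyset$, in which case $J^\perp = S$. The following proposition is the heart of the proof.

\begin{prop}\label{pr:residue}
The set $\Tr$ is a residue of type $J \cup J^\perp$. Each $J$-residue in $\Tr$ lies in a single $H$-orbit.
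\end{prop}
\begin{proof}
Let $x \in \Tr$ and let $x'$ be $t$-adjacent to $x$. If $t \in J$, then $x' \in Hx \subseteq \Tr$ by Lemma~\ref{le:full}. If $t \in J^\perp$, then for each $s \in J$, the panels $\Pa_{s,x}$ and $\Pa_{s,x'}$ have the same wall by Proposition~\ref{pr:parallel}(ii). Hence $J(x') \supseteq J$, and $x' \in \Tr$ by maximality of $J$. This shows that $\Tr$ is a union of $(J \cup J^\perp)$-residues, and it also proves the second claim.

Now let $x \neq y$ be chambers of $\Tr$. Let $x'$ be the second chamber of a minimal gallery from $x$ to $y$, and let $t$ be the type of the first step, so that $y \in X_t(x')$. Suppose that $t \notin J \cup J^\perp$. Then $m_{st} = \infty$ for some $s \in J$. By Lemma~\ref{le:nested}, the wing $X_t(x)$ contains a wing of $\Pa_{s,x}$, and $X_t(x')$ contains a wing of $\Pa_{s,y}$. Both of these $s$-panels are full, so all their wings are heavy. Hence $X_t(x)$ and $X_t(x')$ are heavy. This means that $t \in J(x) = J$, a contradiction.

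So $t \in J \cup J^\perp$, and $x' \in \Tr$ by the first paragraph. By induction on $\dist(x,y)$, the chambers $x$ and $y$ lie in the same $(J \cup J^\perp)$-residue.
\end{proof}

\begin{prop}\label{pr:spherical}
The group $H$ stabilizes a residue $\Rd \subseteq \Tr$ of type $J \cup J'$, for some spherical subset $J' \subseteq J^\perp$.
\end{prop}
\begin{proof}
Fix $c \in \Tr$ and put $\Delta' := \Rd_{J^\perp,c}$. By Proposition~\ref{pr:parallel}(i), we have $\Tr = \Rd_{J,c} \times \Delta'$. The fibers of the projection $\pi \colon \Tr \to \Delta'$ are the $J$-residues in $\Tr$, and $H$ permutes them. So the formula $h \cdot \pi(x) := \pi(hx)$ defines an action of $H$ on the building $\Delta'$ by type-preserving automorphisms.

Let $N$ be as in Lemma~\ref{le:count} and let $h \in H$. A minimal gallery from $c$ to $hc$ stays in $\Tr$. Its steps with type in $J^\perp$ cross panels that are not full, by the definition of $\Tr$. By Lemmas~\ref{le:gallery} and~\ref{le:count}, there are at most $N$ such steps. The map $\pi$ collapses all other steps, so $\dist(\pi(c), h \cdot \pi(c)) \leq N$.

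By Theorem~\ref{th:fixed}, the group $H$ stabilizes a residue $\Qa$ of $\Delta'$ of some spherical type $J' \subseteq J^\perp$. We take $\Rd := \pi^{-1}(\Qa) = \Rd_{J,c} \times \Qa$.
\end{proof}

We can now prove the Main Theorem.

\begin{thm}\label{th:main}
Assume that $\Delta$ is irreducible of rank at least $2$ and that $H \neq G$. Then the $H$-invariant residue $\Rd$ of Proposition~\ref{pr:spherical} is proper. If $\Delta$ is also locally finite, then $H$ has finite index in $\Stab_G(\Rd)$.
\end{thm}
\begin{proof}
Suppose that $\Rd = \Delta$. Then $\Tr = \Delta$ and $S = J \cup J'$, so $S = J$ or $S = J'$ by irreducibility. The second case is impossible, because an irreducible right-angled system of rank at least $2$ is not spherical. In the first case every panel is full, and Lemma~\ref{le:all} gives $H = G$. Hence $\Rd$ is proper.

Now let $\Delta$ be locally finite. Residues of type $J'$ are then finite, so $\Rd$ is a union of finitely many $J$-residues. By Proposition~\ref{pr:residue}, the group $H$ has finitely many orbits on $\Rd$. Fix $x \in \Rd$ and let $K := \Stab_G(x)$, a compact subgroup of $\Stab_G(\Rd)$. Then $\Stab_G(\Rd)$ is a finite union of double cosets $Hg_iK$. Each compact set $g_iK$ meets only finitely many of the open cosets $Hg$. Therefore $H$ has finite index in $\Stab_G(\Rd)$.
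\end{proof}

\section{Buildings with infinite panels}\label{se:infinite}

Local finiteness was used only in the last paragraph of the proof of Theorem~\ref{th:main}. We have therefore also proved the following.

\begin{prop}
Let $\Delta$ be a thick irreducible semi-regular right-angled building of finite rank at least $2$, with panels of arbitrary cardinality. Then every proper open subgroup of $\Aut(\Delta)$ stabilizes a proper residue.\qed
\end{prop}

\begin{rem}
The finite index assertion fails as soon as some panel $\Pa$ is infinite. Take distinct $x,y \in \Pa$ and let $H := \Fix(\{x,y\})$. Let $\Rd$ be any $H$-invariant residue and let $z \in \Rd$. We may assume that $x \neq \proj_\Pa(z)$. By Proposition~\ref{pr:extend}, the orbit of $x$ under $\Stab_G(z) \leq \Stab_G(\Rd)$ is infinite. Since $H$ fixes $x$, it has infinite index in $\Stab_G(\Rd)$.
\end{rem}

\end{document}
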